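\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\Ci}{C^\infty}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}

\title[Global rigidity for TNS Anosov actions]
{An elementary proof of global rigidity for totally nonsymplectic
Anosov $\Z^k$ actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Kalinin and Sadovskaya on totally
nonsymplectic Anosov actions of $\Z^k$ whose coarse Lyapunov foliations are
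topologically jointly integrable. Under uniform quasiconformality or under
pinching assumptions, such an action is smoothly conjugate, up to a finite
cover, to an affine action on a torus. The proof constructs affine charts
directly. It uses no regularity theory for invariant distributions and no
earlier classification of Anosov systems.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the smooth classification of Anosov actions of $\Z^k$,
$k\ge2$. The Katok--Spatzier conjecture predicts that the irreducible ones are
smoothly conjugate to affine actions on infranilmanifolds. When the manifold is
known to be a nilmanifold, this was proved by Rodriguez Hertz and Wang
\cite{RHW}, following work of Fisher, Kalinin and Spatzier (see \cite{FKS} for
the totally nonsymplectic case). On an arbitrary manifold the algebraic model
itself has to be constructed.

Kalinin and Sadovskaya \cite{KS} constructed it for totally nonsymplectic (TNS)
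actions with jointly integrable coarse Lyapunov foliations, assuming either
uniform quasiconformality or pinching. Their proof uses Journ\'e's lemma
\cite{J}, the $C^r$ Section Theorem \cite{HPS}, and the invariant conformal
structures and nonstationary linearizations of \cite{S} to produce a smooth
invariant connection. The model is then supplied by the classification theorem
of Benoist and Labourie \cite{BL}. Later results treat actions in which every
nontrivial element is Anosov. For these, joint integrability can be exchanged for
a nonresonance condition \cite{KS07}, and Damjanovi\'c and Xu \cite{DX} removed
quasiconformality and pinching. The latter work rests on a H\"older reduction of
the derivative cocycle and on the rigidity theorems for infranilmanifolds.

We prove both theorems of \cite{KS} without any of the results just listed.
Beyond basic hyperbolic dynamics, geometry and topology, we need only two
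classical facts about matrix groups, which are stated in
Section~\ref{groups}. There are three simplifications. First, holonomies are
shown to be affine by a pointwise limit, with no prior knowledge of their
differentiability. Second, affine holonomies give smooth affine charts at once.
Third, a trace computation based on the finiteness of the sets $\Fix f^n$ takes
the place of the Benoist--Labourie theorem. Transitivity, invariant measures and
H\"older continuity play no role.

The plan of proving that holonomies preserve leafwise affine structures is that
of \cite{KS}. The structures themselves are due to Feres \cite{F1,F2} and
Sadovskaya \cite{S}, and we construct them from Feres's point of view. Taking
limits along elements that are neutral on one foliation goes back to Katok and
Spatzier \cite{KaSp}; see also \cite{FKS}. Our choice of such elements is a
discrete form of the synchronization of Kalinin, Katok and Rodriguez Hertz
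\cite{KKRH}. Katok and Rodriguez Hertz \cite{KRH} assembled leafwise affine
structures into a global model in a measurable setting.
Lemma~\ref{polynomial} is related to the holonomy invariance of normal forms
in \cite{KS25}. The closest precedent for Section~\ref{unipotent} is Tsemo's note
\cite{T} on affine Anosov diffeomorphisms of flat affine manifolds. It aims at the
same unipotence statement and also considers fixed points of lifts, but argues by
eigenvalue estimates.

Section~\ref{prelim} contains the definitions and Section~\ref{results} the
statements. The quasiconformal theorem is proved in Section~\ref{proofQC}. The
pinched theorem needs one more argument, which is given in
Section~\ref{proofP}.

\section{Preliminaries}\label{prelim}

\subsection{Anosov actions and their foliations}\label{setting}

Throughout, $\alpha$ is a $\Ci$ action of $\Z^k$ on a closed connected Riemannian
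manifold $\M$ of dimension $d$, and some element of $\alpha$ is an Anosov
diffeomorphism. We identify elements with the corresponding diffeomorphisms and
write them multiplicatively. Both theorems concern a continuous splitting
\begin{equation}\label{splitting}
 T\M=E^1\oplus\dots\oplus E^m
\end{equation}
in which each $E^i\neq0$ is an intersection of stable distributions of Anosov
elements. Necessarily $m\ge2$. By stable manifold theory, $E^i$ is tangent to an
$\alpha$-invariant foliation $W^i$ with \emph{uniformly $\Ci$ leaves}: the local
leaves are smooth discs that vary continuously in the $\Ci$ topology.

We write $D^i_xa=D_xa|_{E^i(x)}$ and $\|D^ia\|=\sup_x\|D^i_xa\|$. An element $a$
\emph{contracts} $E^i$ if $\|D^ia^n\|\to0$, and \emph{expands} $E^i$ if $a^{-1}$
contracts it. Whenever we choose a contracting element, we pass to a power so
that $\|D^ia\|<1$.

The action is \emph{TNS Anosov} if it has a transitive Anosov element and a
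splitting \eqref{splitting} with the following two properties. Each $E^i$ equals
$\bigcap_aE_a^{\sigma_i(a)}$, where $a$ runs over all Anosov elements and
$\sigma_i(a)\in\{s,u\}$; and each $E^i\oplus E^j$ lies in the stable distribution
of an Anosov element. The $E^i$ are then the \emph{coarse Lyapunov
distributions}. For $i\ne j$ we have $\sigma_i\neq\sigma_j$, so some element
expands $E^i$ and contracts $E^j$.

\subsection{Joint integrability}

The foliations $W^i$ and $W^j$ are \emph{topologically jointly integrable} if
they form a local product structure on the leaves of a topological foliation.
We use only the following consequence, in which subscripts denote radii of balls
in leaves. For every $\varepsilon>0$ there is $\eta>0$ such that
\begin{equation}\label{JI}
 W^j_\varepsilon(y)\cap W^i_\varepsilon(z)\ne\emptyset
 \quad\text{for all } x\in\M,\ y\in W^i_\eta(x),\ z\in W^j_\eta(x).
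\end{equation}
To see that $\eta$ is uniform, note that the two local leaves through $x$ cross
inside their plaque as complementary coordinate discs. By a degree argument such
a crossing survives $C^0$-small perturbations of the discs, including a move to a
nearby plaque. So one $\eta$ serves a neighborhood of $x$, and $\M$ is compact.

\subsection{Quasiconformality and pinching}

The action is \emph{uniformly quasiconformal} on $E^i$ if there is $K$ such that
\[
 \|D^i_xa\|\,\|(D^i_xa)^{-1}\|\le K\quad\text{for all }a\in\Z^k,\ x\in\M .
\]
An element $f$ is \emph{$1/2$-pinched} on $E^i$ if there are $K$ and
$0<\mu<\lambda<2\mu$ such that
\[
 \|D^if^n\|\le Ke^{-n\mu}\quad\text{and}\quad\|D^if^{-n}\|\le Ke^{n\lambda}
 \quad\text{for all }n\ge0 .
\]

\subsection{Algebraic models and matrix groups}\label{groups}

We say that $\alpha$ is \emph{$\Ci$-conjugate, up to a finite cover, to an action
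by affine automorphisms of a torus} if there is a $\Ci$ identification
$\M=\Gamma\backslash\R^d$ such that
\begin{itemize}
\item the deck group $\Gamma$ consists of affine maps, and its translations form
a lattice $\Gamma_0$ of finite index in $\Gamma$;
\item all lifts to $\R^d$ of all elements of $\alpha$ are affine.
\end{itemize}
Then $\M$ is an infranilmanifold on which all of $\Z^k$ acts by affine
automorphisms. The lifts normalize $\Gamma_0$, so they descend to affine
automorphisms of the torus $\Gamma_0\backslash\R^d$, which finitely covers $\M$.
This is the sense in which the finite cover is obtained in
\cite[Section 4.8]{KS}; see also Remark~\ref{lifting}.

We regard affine maps of $\R^d$ as matrices in $GL(d+1,\R)$, and use the following
facts.
\begin{itemize}
\item[(G1)] The Zariski closure of a subgroup of $GL(n,\R)$ is a Lie group with
finitely many connected components (Whitney \cite{W}).
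\item[(G2)] A connected Lie group of unipotent real matrices is algebraic, is
diffeomorphic to a Euclidean space, and has no nontrivial compact subgroup. Its
discrete Zariski dense subgroups are cocompact (Malcev; see
\cite[Chapter II, in particular Theorem 2.1]{R}).
\end{itemize}

\section{Main results}\label{results}

The first statement is \cite[Theorem 3.1]{KS}.

\begin{theorem}\label{QC}
Let $\alpha$ be a TNS Anosov action of $\Z^k$ on $\M$. Assume that
\begin{enumerate}
\item its coarse Lyapunov foliations are pairwise topologically jointly
integrable;
\item it is uniformly quasiconformal on every coarse Lyapunov distribution.
\end{enumerate}
Then $\alpha$ is $\Ci$-conjugate, up to a finite cover, to an action by affine
automorphisms of a torus.
\end{theorem}

The second is \cite[Theorem 3.4]{KS} with a slightly sharper conclusion. There
the model is an infranilmanifold, which is shown to be covered by a torus when the
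$E^i$ are the coarse Lyapunov distributions.

\begin{theorem}\label{P}
Let $\alpha$ be an Anosov action of $\Z^k$ on $\M$ with a splitting
\eqref{splitting}. Assume that for every ordered pair $i\ne j$
\begin{enumerate}
\item $W^i$ and $W^j$ are topologically jointly integrable;
\item some element contracts $E^i$ and $E^j$ and is $1/2$-pinched on $E^i$;
\item some element $a$ expands $E^j$ and expands $E^i$ faster, in the sense that
$\|D^j_xa\|\,\|(D^i_xa)^{-1}\|<1$ for all $x\in\M$.
\end{enumerate}
Then the conclusion of Theorem~\ref{QC} holds. In particular, $\alpha$ is
$\Ci$-conjugate to a $\Z^k$ action by affine automorphisms of an infranilmanifold.
\end{theorem}

If $\M$ is a torus, then $\Gamma$ is abelian. Its elements commute with a lattice
of translations, so $\Gamma=\Gamma_0$ and no cover is needed.

\begin{remark}\label{lifting}
The proof also gives a finite index subgroup of $\Z^k$ whose lifts to the torus
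can be chosen to be commuting automorphisms. Commuting lifts of the whole group
need not exist. For example, let $A,B\equiv\Id\pmod 2$ generate a Cartan action of
$\Z^2$ on $\T^3$, let $t\in\T^3$ have order two, and let $Bs-s=t$. On $(\T^3)^3$
put
\begin{gather*}
 \sigma(x,y,z)=(x+t,-y,-z),\\
 a(x,y,z)=(Ax+s,Az,Ay),\qquad b(x,y,z)=(Bx,By,-Bz).
\end{gather*}
Then $a$ and $b$ commute with the free involution $\sigma$, and $ba=\sigma ab$.
They induce a $\Z^2$ action on $\T^9/\sigma$ satisfying the hypotheses of
Theorem~\ref{QC}, but the linear parts of their lifts never commute.
\end{remark}

\section{Proof of Theorem \ref{QC}}\label{proofQC}

\subsection{Outline of the proof}

In Section~\ref{leaves} we give each leaf of $W^i$ the structure of an affine
space, and in Section~\ref{holonomies} we show that holonomies respect these
structures. In Section~\ref{charts} we deduce that $\M$ is a quotient of $\R^d$
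by a group of affine maps. In Sections~\ref{unipotent} and~\ref{torus} we show
that a finite index subgroup of this group is unipotent, and then that it consists
of translations.

Quasiconformality is used in Proposition~\ref{linear} and otherwise only through
the following property. For any $i$ and $j$, possibly equal, there are an element
$f$ contracting $E^j$ and constants $C>0$ and $\theta<1$ such that
\begin{equation}\label{bunching}
 \|(D^i_xf^n)^{-1}\|\,\|D^i_xf^n\|\,\|D^j_xf^n\|\le C\theta^n
 \quad\text{for all }x\in\M,\ n\ge0 .
\end{equation}
Under the hypotheses of Theorem~\ref{QC}, any element contracting $E^j$ will do.

\subsection{Affine structures on the leaves}\label{leaves}

\begin{proposition}\label{connection}
The leaves of $W^i$ carry an $\alpha$-invariant flat torsion-free connection
$\nabla^i$ whose exponential maps $e^i_x\colon E^i(x)\to W^i(x)$ are affine $\Ci$
diffeomorphisms. The point $e^i_x(v)$ and all its derivatives in $v$ are
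continuous in $(x,v)$, and
\begin{equation}\label{expequiv}
 a\circ e^i_x=e^i_{ax}\circ D^i_xa\quad\text{for all }a\in\Z^k .
\end{equation}
\end{proposition}

\begin{proof}
Take $f$ as in \eqref{bunching} with $j=i$. If $T$ is a continuous field of
$q$-linear maps $E^i\times\dots\times E^i\to E^i$ with $q\ge2$, then
\begin{equation}\label{decay}
 \|(f^n)^*T\|\le C\theta^n\|T\| .
\end{equation}
In particular, $T=0$ if $T$ is $f$-invariant.

Let $\nabla_0$ be the Levi-Civita connection of the leaves, and put
$\nabla_n=(f^n)^*\nabla_0$ and $S_n=\nabla_{n+1}-\nabla_n=(f^n)^*S_0$. By
\eqref{decay}, for every $r\geq0$ the $r$th covariant derivative satisfies
\[
 (\nabla_n)^rS_n=(f^n)^*\big((\nabla_0)^rS_0\big)=O(\theta^n).
\]
Fix a finite foliation atlas. In it, the left side consists of the leafwise
partial derivatives of $S_n$ of order $r$, plus terms linear in the derivatives
of $S_n$ of order less than $r$. The coefficients of these terms are polynomials
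in the derivatives of order less than $r$ of the Christoffel symbols of
$\nabla_n=\nabla_0+S_0+\dots+S_{n-1}$. Induction on $r$ therefore gives
$\|S_n\|_{C^r}=O(\theta^n)$ along the leaves. So $\nabla_n$ converges, uniformly
with all leafwise derivatives, to an $f$-invariant torsion-free connection
$\nabla^i$. Its curvature and the tensors $a^*\nabla^i-\nabla^i$, $a\in\Z^k$, are
$f$-invariant, and hence vanish.

On balls of a fixed small radius the maps $e^i_x$ are embeddings, depend
continuously on $x$ in the $\Ci$ topology, and cover leaf balls of a fixed
radius. Since $f$ preserves geodesics,
$e^i_x=f^{-n}\circ e^i_{f^nx}\circ D^i_xf^n$. Taking $n$ large shows that $e^i_x$
is defined everywhere, is a diffeomorphism onto $W^i(x)$, and has the stated
continuity. It is affine because $\nabla^i$ is flat and torsion-free. Finally,
\eqref{expequiv} follows from the invariance of $\nabla^i$.
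\end{proof}

\subsection{Holonomies are affine}\label{holonomies}

We will use the following observation twice.

\begin{lemma}\label{triangle}
If a sufficiently short closed path consists of two or three arcs lying in leaves
of distinct foliations $W^i$, then its vertices coincide.
\end{lemma}

\begin{proof}
In a smooth chart around a vertex $x$ the chords of the arcs sum to zero. Each
nonzero chord makes a small angle with the corresponding space $E^i(x)$. These
spaces are independent, uniformly in $x$, so all the chords vanish.
\end{proof}

Fix $i\ne j$, and let $y\in W^i(x)$ and $z\in W^j(x)$. Then
\emph{$W^j(y)\cap W^i(z)$ is a single point}. Indeed, after applying a high power
of an element contracting both $E^i$ and $E^j$, existence follows from \eqref{JI}
and uniqueness from Lemma~\ref{triangle}. We can thus define the holonomy in
exponential coordinates, $h_{xz}\colon E^i(x)\to E^i(z)$, by
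\[
 e^i_z\big(h_{xz}(v)\big)\in W^j\big(e^i_x(v)\big).
\]
It is a bijection with inverse $h_{zx}$. Also $h_{xz}(0)=0$, $h_{xx}=\Id$, and by
\eqref{expequiv}
\begin{equation}\label{equiv}
 D^i_za\circ h_{xz}=h_{ax,az}\circ D^i_xa\quad\text{for all }a\in\Z^k .
\end{equation}

\begin{lemma}\label{continuity}
There is $\delta>0$ such that, for $z=e^j_x(w)$ and $\|v\|,\|w\|\le\delta$, the
vector $h_{xz}(v)$ has norm at most $1$ and depends continuously on $(x,v,w)$.
\end{lemma}

\begin{proof}
Let $y=e^i_x(v)$. By \eqref{JI}, for small $\delta$ the equation
$e^i_z(v')=e^j_y(w')$ has a solution with $\|v'\|,\|w'\|\le1$. The solution is
unique, so by compactness it is continuous in $(x,v,w)$. By definition,
$h_{xz}(v)=v'$.
\end{proof}

\begin{proposition}\label{linear}
The maps $h_{xz}$ are linear.
\end{proposition}

\begin{proof}
Let $f$ contract $E^i$ and $E^j$, and let $g$ expand $E^i$ and contract $E^j$.
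Fix $x$, $z\in W^j(x)$ and $R>0$. Put $a_n=f^{s_n}g^n$, where $s_n\ge0$ is the
least integer for which $\|D^i_xa_n\|\le\delta/R$, and write
\[
 P_n=D^i_xa_n,\qquad Q_n=D^i_za_n .
\]
For large $n$ we have $s_n\geq1$, so $\|P_n\|$ is bounded away from zero by
minimality. By quasiconformality, $\|P_n^{-1}\|$ is bounded. Passing to a
subsequence, we may assume that $a_nx\to p$ and that $P_n$ converges to an
isomorphism $P\colon E^i(x)\to E^i(p)$. Since $\|D^ja_n\|\to0$, we have
$a_nz=e^j_{a_nx}(w_n)$ with $w_n\to0$. Now \eqref{equiv} and
Lemma~\ref{continuity} give
\begin{equation}\label{limit}
 Q_nh_{xz}(v)=h_{a_nx,a_nz}(P_nv)\longrightarrow h_{pp}(Pv)=Pv
 \quad\text{for }\|v\|\le R .
\end{equation}
Let $L$ be the linear map that agrees with $h_{xz}$ on a basis contained in the
ball of radius $R$. By \eqref{limit}, $Q_nL\to P$. Hence $L$ is invertible and
$Q_n\to PL^{-1}$. Substituting this in \eqref{limit} yields $h_{xz}(v)=Lv$ for
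$\|v\|\le R$. As $R$ is arbitrary, $h_{xz}$ is linear.
\end{proof}

\subsection{A complete affine structure on the manifold}\label{charts}

\begin{proposition}\label{chart}
For every $x\in\M$ there is a $\Ci$ diffeomorphism $\Phi$ from a neighborhood of
$0$ in $T_x\M$ onto a neighborhood of $x$ which, for every $i$, maps each slice
parallel to $E^i(x)$ affinely into a leaf of $W^i$.
\end{proposition}

\begin{proof}
Let $v=v_1+\dots+v_m$ be small, with $v_i\in E^i(x)$. We build the vertices
$x_I$, $I\subset\{1,\dots,m\}$, of a cube with edges $v_1,\dots,v_m$. They will
satisfy $x_\emptyset=x$ and
\begin{equation}\label{cube}
 x_I=e^i_{x_{I\setminus i}}(L_{I,i}\,v_i)\quad\text{for every }i\in I .
\end{equation}
Here $x_I$ is a continuous function of $(v_l)_{l\in I}$, and
$L_{I,i}\colon E^i(x)\to E^i(x_{I\setminus i})$ is a linear isomorphism which is a
continuous function of $(v_l)_{l\in I\setminus i}$.

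For $I=\{i\}$ take $L_{I,i}=\Id$. Let $|I|\ge2$, and suppose that smaller sets
have been treated. For distinct $i,j\in I$ put $b=x_{I\setminus\{i,j\}}$. Then
$x_{I\setminus j}\in W^i(b)$ and $x_{I\setminus i}\in W^j(b)$, so
$W^i(x_{I\setminus i})$ and $W^j(x_{I\setminus j})$ meet in the single point
\[
 p_{ij}=p_{ji}
 =e^i_{x_{I\setminus i}}\big(h_{b,x_{I\setminus i}}L_{I\setminus j,i}\,v_i\big).
\]
For distinct $i,j,l\in I$, the points $p_{ij}$, $p_{il}$ and $p_{jl}$ are the
vertices of a small triangle with sides in $W^i(x_{I\setminus i})$,
$W^j(x_{I\setminus j})$ and $W^l(x_{I\setminus l})$. They coincide by
Lemma~\ref{triangle}. Thus $p_{ij}$ does not depend on the pair, and we call it
$x_I$. We set $L_{I,i}=h_{b,x_{I\setminus i}}L_{I\setminus j,i}$ for some
$j\in I\setminus i$. This map does not involve $v_i$, is linear by
Proposition~\ref{linear}, and is continuous in the other variables by
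Lemma~\ref{continuity}. The induction is complete.

Put $\Phi(v)=x_{\{1,\dots,m\}}$. By \eqref{cube}, $\Phi$ maps slices affinely
into leaves. Take linear coordinates $t_1,\dots,t_d$ on $T_x\M$ adapted to the
splitting. By \eqref{cube} and Proposition~\ref{connection}, all the pure
derivatives $\partial^r\Phi/\partial t_s^r$ exist and are continuous. This
implies that $\Phi$ is $\Ci$. Indeed, let $u$ be a component of $\Phi$ in a smooth
chart, multiplied by a smooth cutoff function. Integration by parts in $t_s$
shows that $|\xi_s|^r|\hat u(\xi)|$ is bounded for all $s$ and $r$. So the
Fourier transform $\hat u$ decays faster than any power of $|\xi|$, and $u$ is
smooth. Finally, $\Phi$ agrees with $e^i_x$ on $E^i(x)$, so $D_0\Phi=\Id$ and
$\Phi$ is a diffeomorphism near $0$.
\end{proof}

Let $\Phi$ and $\Psi$ be two such charts, and let $a\in\Z^k$, possibly the
identity. The derivative of $\Psi^{-1}\circ a\circ\Phi$ is block diagonal, so
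this map is locally a product of maps of the $m$ factors. Each factor map is
affine, since $a$ preserves $\nabla^i$. The charts therefore define a smooth
$\alpha$-invariant flat torsion-free connection on $\M$. The distributions $E^i$
are parallel for it, and it restricts to $\nabla^i$ on the leaves of $W^i$.

On the universal cover $\widetilde\M$ choose a parallel frame adapted to the
splitting. Its vector fields commute. They are complete, because their integral
curves project to geodesics of the connections $\nabla^i$. So they generate a
smooth locally free action of $\R^d$. Its orbits are open and $\widetilde\M$ is
connected and simply connected, so the action is simply transitive. It identifies
$\widetilde\M$ with $\R^d$ carrying the standard connection. Thus
\[
 \M=\Gamma\backslash\R^d,\qquad \R^d=V^1\oplus\dots\oplus V^m,
\]
where the constant distribution $V^i$ is the lift of $E^i$. The deck
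transformations and all lifts of elements of $\alpha$ are affine, and their linear
parts preserve each $V^i$.

\subsection{The deck group is virtually unipotent}\label{unipotent}

Let $f$ be an Anosov element. It has a periodic point by the closing lemma, so
after passing to a power it fixes a point $p$. We place the origin of $\R^d$
over $p$ and identify $\R^d$ with $T_p\M$. The lift of $f$ that fixes $0$ is then
the hyperbolic linear map $A=D_pf$. Each set $\Fix f^n$, $n\ge1$, is finite,
because hyperbolic fixed points are isolated.

Let $G$ be the Zariski closure of $\Gamma$ in the affine group, and let $N$ be
its identity component as a Lie group. By (G1), $\Gamma_0=\Gamma\cap N$ has finite
index in $\Gamma$. We denote the linear part of $g\in G$ by $L_g$.

\begin{proposition}\label{trace}
The group $N$ is unipotent.
\end{proposition}

\begin{proof}
Fix $n\ge1$ and let $\gamma\in\Gamma$. If $\det(\Id-L_\gamma A^n)\ne0$, then the
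affine map $\gamma A^n$ has a fixed point. This map is a lift of $f^n$, so
$L_\gamma A^n$ is conjugate to $D_qf^n$ for some $q\in\Fix f^n$. Consequently the
polynomial
\[
 g\longmapsto\det(\Id-L_gA^n)\prod_{q\in\Fix f^n}
 \big(\tr(L_gA^n)-\tr D_qf^n\big)
\]
vanishes on $\Gamma$, and hence on $G$. Near the identity of $G$ the determinant
is nonzero, so $\tr(L_gA^n)$ takes only finitely many values there. This function
is analytic and $N$ is connected, so
\[
 \tr(L_gA^n)=\tr A^n\quad\text{for all }g\in N,\ n\ge1 .
\]
By the Cayley--Hamilton theorem, $\Id$ is a linear combination of
$A,\dots,A^d$. Therefore $\tr L_g=d$ for all $g\in N$. Applying this to the powers
of $g$, we see that all eigenvalues of $L_g$ equal $1$.
\end{proof}

\subsection{Smooth conjugacy to a toral action}\label{torus}

It remains to show that $N$ is the group of all translations. The Zariski closure
of $\Gamma_0$ has finite index in $G$, so it contains $N$. By (G2), $\Gamma_0$ is
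cocompact in $N$. Since $\Gamma_0$ acts properly on $\R^d$, so does $N$. The
stabilizer of $0$ in $N$ is thus compact, and hence trivial. Moreover
$\dim N=d$, because $\Gamma_0\backslash N$ and $\Gamma_0\backslash\R^d$ are closed
aspherical manifolds with the same fundamental group.

View the Lie algebra of $N$ as a space of affine vector fields on $\R^d$. We have
shown that evaluation at $0$ maps it isomorphically onto $\R^d$. So it consists
of the fields
\[
 u\longmapsto\ell(v)u+v,\qquad v\in\R^d,
\]
for some linear map $\ell\colon\R^d\to\operatorname{End}(\R^d)$. Each $\ell(v)$
preserves every $V^i$, since preserving $V^i$ is an algebraic condition satisfied
by the linear parts of $\Gamma$.

The action permutes the finite set $\Fix f$, so the stabilizer $Z$ of $p$ has
finite index in $\Z^k$. For $b\in Z$ the linear map $B=D_pb$ is a lift of $b$. It
normalizes $\Gamma$, and hence $N$, which means that
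$\ell(Bv)=B\ell(v)B^{-1}$. Given $i$ and $j$, let $b\in Z$ be a positive power of
the element in \eqref{bunching}. Then for $v\in V^j$ and $u\in V^i$
\[
 \|\ell(v)u\|=\|B^{-n}\ell(B^nv)B^nu\|
 \le C\theta^n\|\ell\|\,\|v\|\,\|u\|\longrightarrow0 .
\]
Hence $\ell=0$, and $N$ is the group of all translations. So the translations in
$\Gamma$ form the lattice $\Gamma_0$, which has finite index. All lifts of
elements of $\alpha$ are affine by Section~\ref{charts}, and $b\mapsto D_pb$ lifts
the action of $Z\cong\Z^k$ to an action by automorphisms of the torus
$\Gamma_0\backslash\R^d$. Theorem~\ref{QC} is proved. \qed

\section{Proof of Theorem \ref{P}}\label{proofP}

Outside the proof of Proposition~\ref{linear}, Section~\ref{proofQC} used only the
splitting \eqref{splitting}, joint integrability, an element contracting each pair
$E^i,E^j$, and \eqref{bunching}. So it suffices to establish \eqref{bunching} and
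Proposition~\ref{linear} under the present hypotheses.

\subsection{The estimate \eqref{bunching}}

For $i=j$ take an element that is $1/2$-pinched on $E^i$; then \eqref{bunching}
holds with $\theta=e^{\lambda-2\mu}$. For $i\ne j$ apply hypothesis (3) with the
indices exchanged, and take the inverse of the resulting element. We obtain $f$
that contracts $E^i$ and $E^j$, and $\theta<1$, such that
\begin{equation}\label{domination}
 \|D^j_xf\|\,\|(D^i_xf)^{-1}\|<\theta\quad\text{for all }x\in\M .
\end{equation}
Multiplying along an orbit gives \eqref{bunching}. In particular,
Proposition~\ref{connection}, the maps $h_{xz}$ and Lemma~\ref{continuity} are now
available.

\subsection{Holonomies are affine}

Fix $i\ne j$ and $f$ as in \eqref{domination}. Choose an integer $r\geq1$ such
that $\|D^if^{-1}\|\,\|D^if\|^{r+1}<1$.

\begin{lemma}\label{polynomial}
Every $h_{xz}$ is a polynomial map of degree at most $r$.
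\end{lemma}

\begin{proof}
For $q\in\M$ choose a smooth map $\Pi_q$ from a ball around $q$ to $E^i(q)$ such
that $\Pi_q\circ e^i_q=\Id$ near $0$. We can make the sizes of these neighborhoods
and the bounds on derivatives of each order independent of $q$. For instance, let
$\pi_q$ be the orthogonal projection to $E^i(q)$ in Riemannian normal coordinates
at $q$, and put $\Pi_q=(\pi_q\circ e^i_q)^{-1}\circ\pi_q$.

Fix $x$ and $z\in W^j(x)$, and write $P_n=D^i_xf^n$ and $Q_n=D^i_zf^n$. For large
$n$ the maps $\psi_n=\Pi_{f^nz}\circ e^i_{f^nx}$ are defined on balls of a fixed
radius and have uniformly bounded $C^{r+1}$ norms. Let $T_n$ be the Taylor
polynomial of $\psi_n$ of degree $r$ at $0$.

Fix $v\in E^i(x)$. Join $y=e^i_x(v)$ to $y'=e^i_z(h_{xz}(v))$ by a smooth path $c$
in $W^j(y)$, and let $\rho_n$ be the length of $f^nc$. For large $n$,
\eqref{expequiv} gives
\[
 Q_nh_{xz}(v)=\Pi_{f^nz}(f^ny')=\psi_n(P_nv)+O(\rho_n)
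 =T_n(P_nv)+O(\|P_n\|^{r+1})+O(\rho_n).
\]
We have $\|Q_n^{-1}\|\,\|P_n\|^{r+1}\to0$ by the choice of $r$. Next, the largest
distance from $f^nz$ to a point of $f^nc$ tends to zero. So by
\eqref{domination} and uniform continuity,
$\|Q_{n+1}^{-1}\|\,\rho_{n+1}\le\theta\,\|Q_n^{-1}\|\,\rho_n$ for large $n$, and
$\|Q_n^{-1}\|\,\rho_n\to0$. It follows that
\[
 h_{xz}(v)=\lim_{n\to\infty}Q_n^{-1}T_n(P_nv)\quad\text{for every }v\in E^i(x).
\]
A pointwise limit of polynomials of degree at most $r$ is again such a
polynomial.
\end{proof}

Finally, let $g$ contract $E^i$ and $E^j$ and be $1/2$-pinched on $E^i$. By
\eqref{equiv},
\[
 h_{xz}=(D^i_zg^n)^{-1}\circ h_{g^nx,g^nz}\circ D^i_xg^n .
\]
For large $n$ the middle map is bounded by $1$ on the ball of radius $\delta$, by
Lemma~\ref{continuity}. Its degree is at most $r$, so its coefficients are bounded
independently of $n$. The homogeneous part of $h_{xz}$ of degree $s\ge2$ is
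therefore $O(e^{n(\lambda-s\mu)})$, and it vanishes since $\lambda<2\mu$. As
$h_{xz}(0)=0$, the map $h_{xz}$ is linear. This establishes
Proposition~\ref{linear} in the present setting, and Theorem~\ref{P} follows. \qed

\end{document}
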